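# Which Symmetries Make Testing Easier Than Learning?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a group of permutations of a domain of size $n$, and let $p$ be an unknown distribution on that domain. We study two questions:

1. For which $G$ can every $G$-invariant property of $p$ be tested with $o(n)$ samples, fewer than it takes to learn $p$?
2. How many samples suffice to learn $p$ up to a relabeling from $G$?

When $G$ is the full symmetric group, question (2) asks for the histogram of $p$, which is known to cost $\Theta(\frac{n}{\varepsilon^2\log n})$ samples. We prove that for *every* transitive group, $O(\frac{n^2}{\varepsilon^2\log|G|})$ samples suffice whenever $\varepsilon\ge|G|^{-c/n}$, and that no better bound in terms of $|G|$ is possible. The answer to question (1) is then that $|G|$ must grow superexponentially in $n$, and that this is enough. We also settle question (1) for intransitive groups, and show that the same criterion governs the testing of functions. The proof combines deconvolution with a structure theorem: every permutation group has a subgroup of index $e^{O(n)}$ that is built from alternating groups by direct and wreath products.

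## 1 Introduction

Many questions about data do not depend on how the data are labeled, and ignoring the labels can save samples. Often, however, only some of the labeling may be ignored.

**Example 1.1.** A laboratory sequences microbes collected at $k$ sites. Each read returns a pair (strain, site) from an unknown distribution on $[b]\times[k]$. The laboratory wants to know how diverse each site is, which groups of sites share their strains, and so on. The answers are unchanged if the strains are renamed in the same way at all sites. They may change if the $bk$ pairs are shuffled arbitrarily. Can all such questions be answered with $o(bk)$ reads?

Other problems come with other symmetries. For a taxonomy they are the automorphisms of a tree, and for a distribution on the edges of a graph they are the permutations of the vertices. In this paper we determine which symmetries lead to a saving.

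Let $G\le S_n$ act on distributions over $[n]$ by permuting coordinates. A *$G$-invariant property* is a set of distributions that is closed under this action.

**Definition 1.2 (Learning and testing up to symmetry).** We write $m^{\mathsf{LEARN}}_G(\varepsilon)$ for the least number of samples from an arbitrary $p$ that suffices to output, with probability at least $3/4$, a distribution $\hat p$ with
$$\min_{g\in G}\mathsf{dist}_{\mathsf{TV}}(g\hat p,p)\le\varepsilon .$$
We write $m^{\mathsf{TEST}}_G(\varepsilon)$ for the least $m$ such that every $G$-invariant property has an $\varepsilon$-tester using $m$ samples. Such a tester accepts members of the property, and rejects distributions at distance more than $\varepsilon$ from all members, each with probability at least $3/4$.

A learner of this kind estimates the distance from $p$ to all $G$-invariant properties at once. Hence
$$m^{\mathsf{TEST}}_G(3\varepsilon)\le m^{\mathsf{LEARN}}_G(\varepsilon)=O(n/\varepsilon^2),$$
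where the last bound comes from learning $p$ itself by its empirical distribution.

### 1.1 Testing vs. Learning Distributions

Since [GGR98], a central question in property testing has been when testing is cheaper than learning. For distributions, the main general answer is due to Valiant and Valiant [VV11, VV17], with refinements in [HJW18]: for $G=S_n$ and $\varepsilon$ not too small, $O(\frac{n}{\varepsilon^2\log n})$ samples suffice to learn the histogram. Ferreira Pinto Jr. and Harms [FH26] improved the dependence on $\varepsilon$ for the particular property of having small support. The optimal bound $\Theta(\frac{n}{\varepsilon\log n})$ for that property was then obtained in [BGY26, Wan26].

All of these results save a factor of $\log n$, and all concern properties invariant under every relabeling. Our main theorem identifies this factor as $\frac1n\log|G|$, and shows that it can be saved for every transitive group.

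**Theorem 1.3.** *There are absolute constants $c,C>0$ such that the following holds. Let $G\le S_n$ be transitive, with $n\ge C$, and let $\kappa=1+\frac1n\ln|G|$.*

1. *If $\varepsilon\ge e^{-c\kappa}$, then $m^{\mathsf{LEARN}}_G(\varepsilon)=O\!\left(\dfrac{n}{\varepsilon^2\kappa}\right)$.*
2. *If $\varepsilon\le e^{-C\kappa}$, then $m^{\mathsf{TEST}}_G(\varepsilon)=\Omega\!\left(\dfrac n{\varepsilon^2}\right)$.*

Thus the order of $G$ alone determines, up to a constant in the exponent, the accuracy at which symmetry stops helping. Taking $G=S_n$ in part (1) recovers the bound for histograms.

An intransitive group may be large on one part of the domain and small on another, so we measure the part on which it is small. For a $G$-invariant set $S$, let $G^S$ be the permutation group induced on $S$.

**Definition 1.4 (Rigid sets).** A $G$-invariant set $S$, possibly empty, is *$\kappa$-rigid* if $|G^S|\le e^{\kappa|S|}$. We write $\mathsf{rig}_\kappa(G)$ for the largest size of a $\kappa$-rigid set.

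**Theorem 1.5.** *There are absolute constants $c,C>0$ such that, for every $G\le S_n$ and every $\kappa\ge1$:*

1. *If $\varepsilon\ge e^{-c\kappa}$, then $m^{\mathsf{LEARN}}_G(\varepsilon)=O\!\left(\dfrac{\mathsf{rig}_\kappa(G)+n/\kappa}{\varepsilon^2}\right)$.*
2. *If $\varepsilon\le e^{-C\kappa}$ and $\mathsf{rig}_\kappa(G)\ge C$, then $m^{\mathsf{TEST}}_G(\varepsilon)=\Omega\!\left(\dfrac{\mathsf{rig}_\kappa(G)}{\varepsilon^2}\right)$.*

Theorem 1.3 is a special case. For its second part, $[n]$ is $\kappa$-rigid. For its first part, use the parameter $\frac1{2n}\ln|G|$, for which only the empty set is rigid. If that parameter is less than $1$, the empirical distribution suffices.

**Corollary 1.6 (Characterization).** *For a sequence of groups $G_n\le S_n$, the following are equivalent.*

- **(a)** *For every constant $\kappa$, $\mathsf{rig}_\kappa(G_n)=o(n)$. For transitive groups this says that $|G_n|^{1/n}\to\infty$.*
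- **(b)** *For every constant $\varepsilon$, $m^{\mathsf{LEARN}}_{G_n}(\varepsilon)=o(n)$.*
- **(c)** *For every constant $\varepsilon$, $m^{\mathsf{TEST}}_{G_n}(\varepsilon)=o(n)$.*

For instance, cyclic shifts, affine maps of $\mathbb F_2^d$, and vertex permutations acting on edges (the setting of [Fei26]) all form groups of order $e^{O(n)}$. Each therefore has an invariant property that is as hard to test as $p$ is to learn.

### 1.2 Histograms of Many Populations

Joint histograms of several distributions are studied in [VV17, RVZ17, CSS19]. We obtain the tight dependence on the number of populations.

**Theorem 1.7.** *There is an absolute constant $c>0$ such that the following holds. Let $S_b\times\{1\}\le G\le S_b\times S_k$ act on $[b]\times[k]$, where $1\le k\le\ln b$. If $b^{-c/k}\le\varepsilon\le c$, then $m_G^{\mathsf{TEST}}(\varepsilon)$ and $m_G^{\mathsf{LEARN}}(\varepsilon)$ are both*
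$$\Theta\!\left(\frac{bk^2}{\varepsilon^2\ln b}\right).$$

The laboratory of Example 1.1 can therefore manage with $o(bk)$ reads, at every fixed accuracy, exactly when $k=o(\log b)$.

The transitive group $S_b\times S_k$ has $\kappa=\Theta(\frac{\ln b}{k})$, and this takes every order of magnitude between $1$ and $\log n$. So the bound in Theorem 1.3(1) is optimal as a function of $n$, $|G|$ and $\varepsilon$.

### 1.3 Testing vs. Learning Functions

The relation between invariance and testability has a long history for properties of functions; see [Sud10]. Blais and Yoshida [BY19] showed that testability with a *constant* number of samples is essentially equivalent to invariance under a product of a constant number of symmetric groups. Goldreich and Ron [GR16], and later [FH26], obtained sublinear distribution-free testers for fully symmetric classes by way of distribution testing. Our criterion identifies the groups that guarantee sublinear testing.

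A class $\mathcal H$ of functions $[n]\to[q]$ is *$G$-invariant* if it is closed under $f\mapsto f\circ g$ for $g\in G$. A *distribution-free sample-based* tester receives pairs $(x,f(x))$, with $x$ drawn from an unknown distribution. It must distinguish $f\in\mathcal H$ from $\min_{h\in\mathcal H}\mathbb P[h(x)\ne f(x)]>\varepsilon$.

**Theorem 1.8.** *The conditions of Corollary 1.6 are also equivalent to each of the following.*

- **(d)** *For all constants $q,\varepsilon$, every $G_n$-invariant class of functions $[n]\to[q]$ has a distribution-free sample-based $\varepsilon$-tester using $o(n)$ samples.*
- **(e)** *For all constants $q,\varepsilon$, every such class has an $\varepsilon$-tester for the uniform distribution using $o(n)$ adaptive queries.*

### 1.4 Techniques and Open Problems

Suppose first that the domain consists of $r$ rows of length $k$, and that $G$ permutes the rows. The polynomial method of [WY19, FH26] estimates a function of one probability as accurately as if there were $L$ times more samples, at the price of a factor $e^{O(L)}$ in the variance. For a whole row the price is $e^{O(Lk)}$. Averaging over the rows pays for this when
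$$L\lesssim\frac{\ln r}{k}\approx\frac{\ln|G|}{n}.$$
We implement this trade with a deconvolution kernel in the style of [SC90], in place of Chebyshev polynomials.

A general group need not look like this, for two reasons. First, its action on one part of the domain may be tied to its action on other parts. Theorem 2.2 removes these ties at the cost of index $e^{O(n)}$. It is classical that large permutation groups owe their size to alternating composition factors [BCP82, BP94]. We need those factors to be realized by explicit subgroups, and for this we combine Babai's Unaffected Stabilizer Theorem [Bab16] with prime-cycle and commutator arguments of the kind used by Jordan and Bochert.

Second, the order of an iterated wreath product may be spread over many levels. If level $j$ permutes $r_j$ rows of size $k_j$, then $\kappa\approx\sum_j(\ln r_j)/k_j$. This sum can be large while each term is at most $1$, so that no single level gives a saving.

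**Main idea.** We count the ways to color a row, up to the symmetries inside the row. Each level either lowers the logarithm of this count in proportion to its contribution to $\ln|G|$, or has many more rows than there are colorings. In the second case a few random rows describe all the others, so the levels above see much shorter rows. A potential function (Lemma 3.3) shows that all but $O(\mathsf{rig}_\kappa(G)+n/\kappa)$ points lie below a level whose shortened rows allow $L\approx\kappa$. The same sum $\sum_j(\ln r_j)/k_j$ appears in Vershik's theory of filtrations; see [Cei12].

**Open questions.** Our upper bound is tight for the worst group of each order. We do not determine the complexity of each individual group at a fixed $\varepsilon$, and it would be interesting to do so. We also make no claim about running time. Can the learner be implemented in polynomial time, given generators of $G$?

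### 1.5 Organization

- **Section 2** proves the structure theorem.
- **Section 3** uses it to recover a very noisy coloring up to symmetry, under Constraints I and II on the parameters.
- **Section 4** reduces learning to this problem, chooses the parameters, and proves Theorem 1.5(1).
- **Section 5** proves the lower bounds, completing Theorems 1.5 and 1.7.
- **Section 6** proves Corollary 1.6 and Theorem 1.8.

## 2 Finding Wreath Products in a Large Group

We write $G_x$ for the stabilizer of a point and $G_{(S)}$ for the pointwise stabilizer of a set. If $W$ acts on $R$, the wreath product $W\wr A_r$ acts on $[r]\times R$. Its elements apply a separate element of $W$ to each *row* $\{i\}\times R$, and then an even permutation of the rows.

**Definition 2.1 (Nested groups).** The trivial group on one point is *nested*. A direct product of nested groups on disjoint sets is nested. If $W$ is nested and $r\ge20$, then $W\wr A_r$ is nested. Points may be renamed.

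**Theorem 2.2.** *Every $G\le S_n$ has a nested subgroup of index at most $e^{19n}$.*

We use three known results. The last relies on the classification of finite simple groups.

**Fact 2.3.**

1. [PS80] A primitive subgroup of $S_r$ that does not contain $A_r$ has order at most $4^r$.
2. [DM96, Theorem 5.2A] For $r\ge20$, every proper subgroup of $A_r$ of index less than $\binom r2$ is the stabilizer of a point.
3. [Bab16, Unaffected Stabilizer Theorem] Let $G$ be a permutation group whose largest orbit has size $n_0$. Let $\chi:G\to A_r$ be a surjective homomorphism with $r>\max\{8,2+\log_2n_0\}$, and let $\Omega_0=\{x:\chi(G_x)=A_r\}$. Then $\chi(G_{(\Omega_0)})=A_r$.

The following notation is used throughout this section. Given a nontrivial $G$, take a largest orbit and partition it into $r\ge2$ maximal blocks of imprimitivity, each of size $k\ge1$. Let $\chi:G\to S_r$ be the action on these blocks. Its image $P$ is primitive. Let $N$ be its kernel.

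### 2.1 Lifting an alternating quotient

**Lemma 2.4.** *Suppose $P=A_r$ and $r\ge20k$. Then the domain can be identified with $\Omega_0\sqcup([r]\times R)$, where $R\neq\emptyset$, so that:*

1. *each $g\in G$ maps row $i$ onto row $\chi(g)(i)$;*
2. *$G$ contains the group $A$ of all maps $(i,x)\mapsto(\pi(i),x)$ with $\pi\in A_r$, acting trivially on $\Omega_0$.*

*Proof.* Every orbit has size at most $rk<\binom r2$, so every $\chi(G_x)$ has index less than $\binom r2$ in $A_r$. By Fact 2.3(2), either $\chi(G_x)=A_r$, or $\chi(G_x)$ is the stabilizer of a unique $i\in[r]$. Put $x$ in $\Omega_0$ in the first case and in the row $R_i$ in the second. Then $g(R_i)=R_{\chi(g)(i)}$, so each orbit meets each row in at most $k$ points. The row $R_i$ contains the $i$th block, so it is nonempty. By Fact 2.3(3), $\chi(G_{(\Omega_0)})=A_r$.

Choose an odd prime $\ell$ with $k<\ell\le2k+1$. For each $\ell$-cycle $c\in A_r$, choose $g_c\in G_{(\Omega_0)}$ with $\chi(g_c)=c$. After replacing $g_c$ by a suitable power, we may assume that its order is a power of $\ell$.

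An element of $\ell$-power order acts trivially on every invariant set of size less than $\ell$. So if it preserves a row, it fixes that row pointwise. It follows that $g_c$ moves only the rows of $c$, and that $g_c^\ell=1$.

Take two $\ell$-cycles $c,c'$ with exactly one index $i$ in common. Identify the rows of $c$ with $R_i$ through the powers of $g_c$, and the rows of $c'$ with $R_i$ through the powers of $g_{c'}$. In these coordinates both elements change only the row index. Since $[c,c']$ is a 3-cycle, $u=[g_c,g_{c'}]$ has order 3, permutes three rows cyclically, and fixes all other points. After conjugating, we may assume that $u$ maps $R_1\to R_2\to R_3\to R_1$.

Put $u_3=u$. For $j>3$, choose an $\ell$-cycle $c$ that fixes $1$ and $2$ and maps $3$ to $j$, and put $u_j=g_cug_c^{-1}$. Then $u_j$ has order 3, moves only $R_1\cup R_2\cup R_j$, and agrees with $u$ on $R_1$.

Let $R=R_1$. For $x\in R$, give the points $x$, $u(x)$ and $u_j^2(x)$ the names $(1,x)$, $(2,x)$ and $(j,x)$. Now $u_j$ acts as the cycle $(1\,2\,j)$ on the first coordinate, and these cycles generate $A_r$. ∎

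By part (2), the orbits of $G$ outside $\Omega_0$ have the form $[r]\times R'$, where the sets $R'$ partition $R$ and have size at most $k$.

### 2.2 Separating the rows

Let $a(G)$ be the product of the orders of the nonabelian composition factors of $G$. For a normal subgroup $N$ we have $a(G)=a(N)\,a(G/N)$.

**Lemma 2.5.** *In the setting of Lemma 2.4, there are groups $N_0$ on $\Omega_0$ and $F$ on $R$ such that $N_0\times(F\wr A_r)\le G$ and*
$$a(G)\le a(N_0)\,a(F)^r\,|A_r|\prod_{R'}|R'|!\,.$$

*Proof.* Each $g\in N$ acts on the rows by *components* $g_1,\dots,g_r\in\mathrm{Sym}(R)$. Conjugation by $A$ permutes the components, so they all range over the same group $B$. This group preserves each $R'$, so $|B|\le\prod_{R'}|R'|!$.

Call $g\in N$ *short* if all the points it moves lie in at most three rows. Let $E\le B$ be generated by the components of short elements. Conjugates of short elements are short, so $E$ is normal in $B$. For $g\in N$ and a 3-cycle $\pi\in A$, the element $g^{-1}\pi g\pi^{-1}$ is short and has components $g_i^{-1}g_{\pi^{-1}(i)}$. Therefore
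$$g_1E=g_2E=\dots=g_rE\qquad\text{for all }g\in N.\tag{1}$$

Let $F=[E,E]$. We claim that $F^r\le N$. Let $e,f$ be components of short elements. Conjugating by $A$, we can write them as the first components of short elements $g,g'$ that move no common point outside row 1. Then $[g,g']$ acts as $[e,f]$ on row 1 and trivially elsewhere. The elements of $N$ that move only points of row 1 induce a normal subgroup of $B$. It contains the commutators of the generators of $E$, so it contains $F$. Conjugating by $A$ proves the claim.

Let $N_0$ be the kernel of the action of $N$ on $[r]\times R$, and let $\bar N$ be the image of that action. Then $N_0\times(F\wr A_r)\le G$. Consider the series
$$\bar N\ \trianglerighteq\ \bar N\cap E^r\ \trianglerighteq\ F^r.$$
By (1), the first quotient embeds in $B/E$. The second quotient is abelian. So $a(\bar N)\le|B|\,a(F)^r$, and the lemma follows from $a(G)=|A_r|\,a(N_0)\,a(\bar N)$. ∎

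### 2.3 Bounding the index

*Proof of Theorem 2.2.* We first show that $|G|/a(G)\le16^{n-t}$, where $t$ is the number of orbits. This is clear for trivial $G$. Otherwise $|P|/a(P)\le4^r\le16^{r-1}$, by Fact 2.3(1) if $P\not\ge A_r$ and directly if $P\ge A_r$. Since $N$ has at least $r-1$ more orbits than $G$, the bound follows by induction.

Now define
$$\Phi(G)=16\sum_x\left(1-|Gx|^{-1/2}\right)\le16n,$$
where $Gx$ is the orbit of $x$. Passing to a subgroup does not increase $\Phi$. If an orbit of size $rk'$ splits into orbits of size at most $k'$, with $r\ge2$, then its contribution to $\Phi$ drops by at least
$$16rk'\left(k'^{-1/2}-(rk')^{-1/2}\right)\ge4r\sqrt{k'}.\tag{2}$$

We prove by induction on $|G|$ that $G$ has a nested subgroup $K$ with $a(G)\le e^{\Phi(G)}|K|$. This gives $|G:K|\le16^ne^{16n}\le e^{19n}$. The trivial group is nested. For nontrivial $G$ there are three cases.

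**Case 1: $P\not\ge A_r$ or $r<20k$.** Then $\ln|P|\le r\ln4$ or $\ln|P|\le r\ln(20k)$. Both bounds are at most $4r\sqrt k$. By (2), $\ln|P|\le\Phi(G)-\Phi(N)$, so the nested subgroup of $N$ given by induction works for $G$.

**Case 2: $P=S_r$ and $r\ge20k$.** The subgroup $\chi^{-1}(A_r)$ has the same value of $a$, and we apply induction to it.

**Case 3: $P=A_r$ and $r\ge20k$.** Take $N_0$ and $F$ from Lemma 2.5, and nested subgroups $K_0\le N_0$ and $K_1\le F$ by induction. Let $K=K_0\times(K_1\wr A_r)$, omitting $K_0$ if $\Omega_0=\emptyset$. Then
$$\ln\frac{a(G)}{|K|}\le\Phi(N_0)+r\Phi(F)+\sum_{R'}\ln|R'|!\ \le\ \Phi(N_0\times F^r)+\sum_{R'}r\sqrt{|R'|}\ \le\ \Phi(G),$$
where we used $|R'|\le r$ and then (2). ∎

## 3 Recovering a Noisy Coloring

A *coloring* assigns one of $q\ge3$ colors to each point. In a *$\beta$-noisy copy* of a coloring, each point independently keeps its color with probability $\beta$, and otherwise receives a uniformly random color. For a group $W$, let $d_W(x,x')$ be the least Hamming distance between $gx$ and $x'$ over $g\in W$.

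Our goal is to recover a coloring up to symmetry when $\beta$ is exponentially small in $\kappa$. Put $L=\kappa/6$. Throughout this section we impose two constraints.

**Constraint I.** $20\ln q\le L$.

**Constraint II.** $\ln(2/\beta)\le L/5$.

**Proposition 3.1.** *Let $H\le G\le S_n$. There are a set $U\subseteq[n]$ and a subgroup $M\le H$ that fixes $U$ pointwise, such that*
$$|U|\le2\,\mathsf{rig}_\kappa(G)+\frac2\kappa\bigl(69n+\ln|G:H|\bigr)$$
*and the following holds. From a $\beta$-noisy copy of any coloring $x$ of $[n]\setminus U$, one can compute a coloring $\hat x$ with $\mathbb E\,d_M(\hat x,x)\le3n/q^4$.*

### 3.1 Sketching a coloring

We begin without noise. For a nested group $W$, with a fixed construction, we define a *sketch*. The sketch uses a random seed to select $D(W)$ points, reads their colors, and outputs one of $\tau(W)$ *types*. Each type comes with a representative coloring of the whole domain. We write $h(W)=\ln\tau(W)$.

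- **One point.** Read and output its color. So $D=1$ and $\tau=q$.
- **Direct product.** Sketch the factors independently. So $D$ and $h$ add.

For $W'=W\wr A_r$, write $D,\tau,h$ for the parameters of $W$ and $D',\tau',h'$ for those of $W'$. There are two kinds of step.

- **Plain step ($\ln r<20h$).** Sketch all rows independently, and output the $A_r$-orbit of the resulting $r$-tuple of types. Its representative is given by a fixed tuple in that orbit. Here $D'=rD$.
- **Sampled step ($\ln r\ge20h$).** Choose $s=\lceil\sqrt r\rceil$ distinct rows at random, sketch them independently, and output the $s$-tuple of types. Its representative repeats each entry $\lfloor r/s\rfloor$ times and fills the remaining rows with the first entry. Here $D'=sD$ and $h'=sh$.

By induction, $\ln q\le h\le D\ln q$, and no step decreases $\tau$.

In a plain step, each multiset of types gives at most two $A_r$-orbits, and $\tau>r^{1/20}$. Hence
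$$\tau'\le2\binom{\tau+r-1}{r}\le2\bigl(2e\max\{\tau/r,1\}\bigr)^r\le2\bigl(2e\,\tau\,r^{-1/20}\bigr)^r.$$
Taking logarithms,
$$20h'\le r\,(20h-\ln r+40).\tag{3}$$

We will use the following observation twice. If two $r$-tuples have empirical distributions at TV distance $\alpha$, then some even permutation makes them agree in all but $\alpha r+2$ positions.

**Lemma 3.2.** *Let $W$ be nested on $\Omega$, and let $\tilde x$ be the representative of the sketch of a coloring $x$. Then*
$$\mathbb E\,d_W(\tilde x,x)\le\bigl(2q^{-4}-2\tau(W)^{-4}\bigr)|\Omega|.$$

*Proof.* For one point both sides are zero. Products and plain steps introduce no new error and do not decrease $\tau$.

For a sampled step, imagine sketching all $r$ rows, and let $\pi$ be the empirical distribution of their types. The empirical distribution of the $s$ sampled types has expected TV distance at most $\frac12\sum_t\sqrt{\pi_t/s}\le\frac12\sqrt{\tau/s}$ from $\pi$. Forming the representative moves it by at most $s/r$. Since $r\ge\tau^{20}$, the expected fraction of errors grows by at most
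$$\tfrac12\sqrt{\tau/s}+\frac{s+2}{r}\le r^{-1/5}\le\tau^{-4}\le2\tau^{-4}-2\tau'^{-4}.\qquad∎$$

### 3.2 Most points lie in a wide cell

Call $W\wr A_r$ *wide* if $\ln r\ge L\cdot D(W)$. In that case Constraint I gives
$$20h\le20D\ln q\le LD\le\ln r,\tag{4}$$
so every wide step is a sampled step.

For a nested group $K$, we define a subgroup $M(K)$ and a set $U(K)$ recursively.

- For one point, $M$ is trivial and $U$ is that point.
- For a direct product, take the product of the subgroups and the union of the sets.
- If $K=W\wr A_r$ is wide, then $M(K)=K$ and $U(K)=\emptyset$.
- If $K=W\wr A_r$ is not wide, then $M(K)=M(W)^r$ and $U(K)=[r]\times U(W)$.

Thus $M(K)$ fixes $U(K)$ pointwise. The remaining points are partitioned into *cells*, and $M(K)$ is a direct product of wide groups, one on each cell.

**Lemma 3.3.** *For every nested group $K$ on $\Omega$,*
$$\Psi(K):=\ln|K:M(K)|+20\,h(K)+2L\,D(K)\ \le\ 3L\,|U(K)|+50(|\Omega|-1).$$

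*Proof.* For one point this is Constraint I. It is preserved by direct products, since $\Psi$ and $|U|$ add. Let $K=W\wr A_r$, and write $D,h$ for the parameters of $W$.

If $K$ is wide, then (4) gives
$$\Psi(K)=s(20h+2LD)\le3s\ln r\le6r\le50(|\Omega|-1).$$

Otherwise $|U(K)|=r|U(W)|$ and $\ln|K:M(K)|\le r\ln|W:M(W)|+r\ln r$. In a plain step, (3) cancels the term $r\ln r$ and gives $\Psi(K)\le r\Psi(W)+40r$. In a sampled step that is not wide, we have $r\ln r<rLD$, $2LsD\le rLD$ and $sh\le rh$, so $\Psi(K)\le r\Psi(W)$. In both cases the induction closes, because $40r\le50(r-1)$. ∎

The set $U(K)$ need not be $G$-invariant. The next lemma extends the definition of rigidity to arbitrary sets.

**Lemma 3.4.** *For every $U\subseteq[n]$, we have $\ln|G:G_{(U)}|\ge\kappa\,(|U|-\mathsf{rig}_\kappa(G))$.*

*Proof.* The group $G_{(S\cap S')}$ contains the set $G_{(S)}G_{(S')}$, which has size $|G_{(S)}||G_{(S')}|/|G_{(S\cup S')}|$. So the function $f(S)=\ln|G:G_{(S)}|-\kappa|S|$ is submodular, and its minimizers are closed under union.

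The largest minimizer $S^*$ is therefore unique. Since $f(gS)=f(S)$ for $g\in G$, it is $G$-invariant. Since $f(S^*)\le f(\emptyset)=0$, it is $\kappa$-rigid. Hence
$$f(U)\ge f(S^*)\ge-\kappa|S^*|\ge-\kappa\,\mathsf{rig}_\kappa(G).\qquad∎$$

### 3.3 Removing the noise

*Proof of Proposition 3.1.* Let $K\le H$ be given by Theorem 2.2, and put $M=M(K)$ and $U=U(K)$. Since $M\le G_{(U)}$, Lemmas 3.3 and 3.4 give
$$\kappa(|U|-\mathsf{rig}_\kappa(G))\le\ln|G:M|\le\ln|G:H|+19n+50n+\tfrac\kappa2|U|.$$
This is the stated bound on $|U|$.

We recover each cell separately. Let its group be $W\wr A_r$, and write $D,\tau$ for the parameters of $W$. Draw an independent seed for each row $j$, and condition on the seeds. The seed of row $j$ determines a set $Q_j$ of $D$ points and a map $t_j$ from colorings of $Q_j$ to types. Let $\pi$ be the empirical distribution of the types $t_j(x|_{Q_j})$.

Given the noisy copy $y$, define for each row $j$ and type $t$
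$$X_{j,t}=\sum_{z\,:\,t_j(z)=t}\ \prod_{i\in Q_j}\frac{\mathbf 1[y_i=z_i]-(1-\beta)/q}{\beta}.$$
The factors in each product are independent, with means $\mathbf 1[x_i=z_i]$. So $\hat\pi_t=\frac1r\sum_jX_{j,t}$ has mean $\pi_t$.

By Constraint II and wideness, $|X_{j,t}|\le(2/\beta)^D\le r^{1/5}$. The rows are independent, and $\tau\le r^{1/20}$ by (4). Therefore
$$\mathbb E\|\hat\pi-\pi\|_1\le r^{1/20}\cdot r^{1/5}\cdot r^{-1/2}=r^{-1/4}.$$

Choose an $r$-tuple of types whose empirical distribution is closest to $\hat\pi$ in $\ell_1$, and output their representatives. That distribution is within TV distance $\|\hat\pi-\pi\|_1$ of $\pi$. By Lemma 3.2 and the observation before it, the expected fraction of errors in the cell is at most
$$2q^{-4}+r^{-1/4}+2/r\le3q^{-4},$$
because $r\ge q^{20}$. ∎

## 4 Turning Samples into Colors

### 4.1 From Poisson counts to noisy colors

If we draw $\mathsf{Poi}(m)$ samples from $p$, the counts $N_i\sim\mathsf{Poi}(mp_i)$ are independent. Put
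$$\theta_i=\sqrt{2mp_i},\qquad\text{so that }\ \|\theta\|_2^2=2m.$$
Let $Y_i$ be the square root of a $\chi^2$ variable with $2N_i+1$ degrees of freedom. By the standard description of the noncentral $\chi^2$ distribution as a Poisson mixture, $Y_i$ has the law of $|\theta_i+Z_i|$, where $Z_i$ is standard Gaussian. We may therefore assume that we observe $Y_i=|\theta_i+Z_i|$ with independent $Z_i$. In particular, $|Y_i-\theta_i|\le|Z_i|$.

Let $\phi$ be the probability density proportional to $(\sin(t/6)/t)^6$. It is even, is largest at $0$, and has a finite fourth moment. It is entire of exponential type 1, and its Fourier transform vanishes outside $[-1,1]$. Bernstein's inequality in $L^1$ [Boa54, Chapter 11] gives
$$\|\phi^{(j)}\|_1\le1\qquad\text{for all }j\ge0.\tag{5}$$

**Lemma 4.1.** *Let $\omega>0$, let $\xi$ have density $\phi_\omega(t)=\omega\phi(\omega t)$, and let $\beta=e^{-\omega^2/2}/(2q)$. For every measurable map $\mathsf{col}:[0,\infty)\to[q]$ there is a randomized procedure with the following property. For every $\theta\ge0$, on input $Y=|\theta+Z|$, its output is distributed as a $\beta$-noisy copy of $\mathsf{col}(|\theta+\xi|)$.*

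*Proof.* Define
$$\psi=\sum_{j\ge0}\frac{(-1/2)^j}{j!}\,\phi_\omega^{(2j)}.$$
By (5), the series converges in $L^1$ and $\|\psi\|_1\le e^{\omega^2/2}$. The Fourier transform of $\psi$ is $\hat\phi_\omega(u)e^{u^2/2}$. So $\int\psi=1$, and the convolution of $\psi$ with the standard Gaussian density is $\phi_\omega$.

For each color $a$, let
$$k_a(y)=\int\mathbf 1[\mathsf{col}(|y+t|)=a]\,\psi(t)\,dt.$$
Then $\sum_ak_a=1$ and $|k_a|\le e^{\omega^2/2}$. Since $\psi$ is even, so is $k_a$, and therefore
$$\mathbb E\,k_a(Y)=\mathbb E\,k_a(\theta+Z)=\mathbb P[\mathsf{col}(|\theta+\xi|)=a].$$
Output the color $a$ with probability $(1-\beta)/q+\beta k_a(Y)$. These numbers sum to 1, and they are nonnegative by the choice of $\beta$. ∎

### 4.2 Choosing parameters

If $\kappa$ is bounded by an absolute constant, the empirical distribution proves Theorem 1.5(1). So assume that $\kappa$ is sufficiently large. With $L=\kappa/6$, set
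$$T=\lfloor e^{L/50}\rfloor,\qquad q=3T^2+1,\qquad\omega^2=L/5,\qquad\beta=e^{-\omega^2/2}/(2q).$$
Constraints I and II hold once $L\ge140$. We identify the $q$ colors with the multiples of $1/T$ in $[-T,2T]$. One more constraint is needed.

**Constraint III.** $m\le T^2n/8$.

**Definition 4.2 (The learner).** Obtain two independent observations $Y$ and $Y'$, each from $\mathsf{Poi}(m)$ samples.

1. Put $c_i=\lfloor Y_i/T\rfloor$, and let $H\le G$ be the stabilizer of the vector $(c_i)$. Take $U$ and $M$ from Proposition 3.1.
2. For $i\notin U$, apply Lemma 4.1 to $Y_i'$, where $\mathsf{col}_i(v)$ is the color nearest to $v-Tc_i$. Run the procedure of Proposition 3.1 on the outputs to obtain $\hat x$.
3. Put $\hat\theta_i=Y_i'$ for $i\in U$, and $\hat\theta_i=Tc_i+\hat x_i$ for $i\notin U$. Output $\hat p_i=\hat\theta_i^2/\|\hat\theta\|_2^2$, or any distribution if $\hat\theta=0$.

### 4.3 Correctness

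**Lemma 4.3.** *Under Constraint III, $\ \mathbb E\min_{g\in G}\|g\hat\theta-\theta\|_2^2=O(\mathsf{rig}_\kappa(G)+n/\kappa)$.*

*Proof.* We restrict the minimum to $g\in M$. Such a $g$ fixes $U$ pointwise and preserves $(c_i)$, so we can bound the errors on $U$ and off $U$ separately.

*The error on $U$.* Let $\bar c=\sum_ic_i$. By Cauchy–Schwarz and Constraint III,
$$\mathbb E\,\bar c\le(\sqrt{2mn}+n)/T\le n.$$
The orbit of $(c_i)$ consists of nonnegative integer vectors with sum $\bar c$, so $|G:H|\le2^{n+\bar c}$. Thus $\mathbb E\ln|G:H|\le2n$, and Proposition 3.1 gives $\mathbb E|U|=O(\mathsf{rig}_\kappa(G)+n/\kappa)$. Since $Y'$ is independent of $U$, the expected squared error on $U$ is at most $\mathbb E|U|$.

*The error off $U$.* Condition on $Y$. By Lemma 4.1, the outputs in step 2 are distributed as a $\beta$-noisy copy of the random coloring $x_i=\mathsf{col}_i(|\theta_i+\xi_i|)$, with independent $\xi_i$. We couple them with $x$ in this way. Any two colors differ by at most $3T$, so Proposition 3.1 gives
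$$\mathbb E\min_{g\in M}\|g\hat x-x\|_2^2\le9T^2\cdot3n/q^4=O(n/\kappa).$$

It remains to compare $Tc_i+x_i$ with $\theta_i$. Since $Y_i-Tc_i\in[0,T)$, the number $\theta_i-Tc_i$ lies within $(|Z_i|-T)_+$ of the interval $[-T,2T]$. Projection onto an interval is 1-Lipschitz, so
$$|Tc_i+x_i-\theta_i|\le1/T+|\xi_i|+(|Z_i|-T)_+ .$$
The right side has second moment $O(1/T^2+1/\omega^2)=O(1/\kappa)$. Summing over $i$ and applying the triangle inequality completes the proof. ∎

*Proof of Theorem 1.5(1).* Take $m=C_1(\mathsf{rig}_\kappa(G)+n/\kappa)/\varepsilon^2$ for a large constant $C_1$. If $\varepsilon\ge e^{-\kappa/400}$, then $m\le2C_1ne^{\kappa/200}$, while $T^2\ge e^{\kappa/150}/4$. So Constraint III holds for sufficiently large $\kappa$.

By Lemma 4.3 and Markov's inequality, with probability at least $0.9$ some $g\in G$ satisfies $\|g\hat\theta-\theta\|_2\le\frac\varepsilon2\|\theta\|_2$. The corresponding unit vectors $u,v$ then satisfy $\|u-v\|_2\le\varepsilon$, and
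$$\mathsf{dist}_{\mathsf{TV}}(g\hat p,p)=\tfrac12\sum_i|u_i^2-v_i^2|\le\tfrac12\|u-v\|_2\|u+v\|_2\le\varepsilon.$$
Finally, the learner uses at most $20m$ samples with probability at least $0.9$. ∎

## 5 Lower Bounds

### 5.1 Hiding a codeword

Both lower bounds use a code with large dual distance, a standard source of hard properties (see, e.g., [BHR05]).

**Lemma 5.1.** *For every $t\ge1$ there is a set $\mathcal C_t\subseteq\{0,1\}^t$ of size at most $2^{t/2}$ with the following properties.*

1. *Any $\lfloor t/10\rfloor$ coordinates of a uniform element of $\mathcal C_t$ are independent uniform bits.*
2. *A uniform string is within Hamming distance $t/20$ of $\mathcal C_t$ with probability at most $2^{-t/5}$.*
3. *Suppose each bit $\sigma_j$ of a string is observed through an independent draw from a distribution $P_{j,\sigma_j}$, where $\mathsf{dist}_{\mathsf{TV}}(P_{j,0},P_{j,1})\le\beta\le1$. Then the laws of the observations for uniform $\sigma\in\mathcal C_t$ and for uniform $\sigma\in\{0,1\}^t$ are at TV distance at most $2^t\beta^{t/10}$.*

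*Proof.* A Hamming ball of radius $t/10$ has at most $2^{0.47t}$ points. So the greedy Gilbert–Varshamov construction gives a linear code of dimension $\lceil t/2\rceil$ and distance greater than $t/10$. Its dual $\mathcal C_t$ satisfies (1). A ball of radius $t/20$ has at most $2^{0.29t}$ points, which gives (2).

For (3), write $P_{j,\sigma_j}=(1-\beta)P_j+\beta P'_{j,\sigma_j}$ for suitable distributions $P_j,P'_{j,0},P'_{j,1}$. The observations can then be simulated by revealing each bit independently with probability $\beta$. By (1), the two cases are identical unless more than $t/10$ bits are revealed. That event has probability at most $2^t\beta^{t/10}$. ∎

### 5.2 Rigid sets

*Proof of Theorem 1.5(2).* Let $S$ be a $\kappa$-rigid set of size $s=\mathsf{rig}_\kappa(G)$, and put $\alpha=200\varepsilon$. We first find a vector with few approximate symmetries.

**Claim 5.2.** *There is a vector $\lambda\in[1,2]^S$ such that every $g\in G^S$ with $\|g\lambda-\lambda\|_1\le3\alpha s$ moves fewer than $s/100$ points.*

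*Proof of claim.* Choose $\lambda$ uniformly. If $g$ moves at least $s/100$ points, then there are $\ell=\lceil s/300\rceil$ disjoint pairs $\{i,g(i)\}$ with $g(i)\ne i$. The corresponding differences $|\lambda_i-\lambda_{g(i)}|$ are independent and have density at most 2. The probability that their sum is at most $3\alpha s$ is therefore at most
$$(6\alpha s)^\ell/\ell!\le(1800e\alpha)^{s/300}<e^{-\kappa s},$$
because $\varepsilon\le e^{-C\kappa}$ and $C$ is large. A union bound over $G^S$ proves the claim. ∎

Fix $t=\lfloor s/2\rfloor$ disjoint pairs of points in $S$. For $\sigma\in\{0,1\}^t$, let $v_\sigma$ equal $(-1)^{\sigma_j}(\alpha,-\alpha)$ on the $j$th pair and zero elsewhere. Define a distribution on $S$ and an invariant property by
$$p_\sigma=\frac{\lambda+v_\sigma}{\|\lambda\|_1},\qquad\mathcal P=\{gp_\sigma:g\in G,\ \sigma\in\mathcal C_t\}.$$

Suppose $\mathsf{dist}_{\mathsf{TV}}(gp_\sigma,p_{\sigma'})\le\varepsilon$. Then
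$$\|g(\lambda+v_\sigma)-(\lambda+v_{\sigma'})\|_1\le4\varepsilon s=\alpha s/50.\tag{6}$$
So $\|g\lambda-\lambda\|_1\le3\alpha s$, and $g$ moves fewer than $s/100$ points of $S$. Each pair with $\sigma_j\ne\sigma'_j$ whose first point is fixed by $g$ contributes at least $2\alpha$ to (6). Hence $\sigma$ and $\sigma'$ differ in at most $s/50\le t/20$ positions. By Lemma 5.1(2), for uniform $\sigma'$ the distribution $p_{\sigma'}$ is $\varepsilon$-far from $\mathcal P$ with probability at least $1-2^{-t/5}$.

Now draw $\mathsf{Poi}(m)$ samples from $p_\sigma$. The Hellinger bound gives $\mathsf{dist}_{\mathsf{TV}}(\mathsf{Poi}(a),\mathsf{Poi}(a'))\le|\sqrt a-\sqrt{a'}|$. So flipping $\sigma_j$ changes the law of the counts on the $j$th pair by at most $\beta=4\alpha\sqrt{m/s}$.

For $m=c_1s/\varepsilon^2$, with $c_1$ a small constant, we have $\beta\le2^{-20}$. By Lemma 5.1(3), a random codeword and a random string produce counts whose laws are at TV distance at most $2^{-t}$. Since $s$ is large, the counts supply at least $m/2$ independent samples with probability $0.99$. So no tester for $\mathcal P$ uses at most $m/2$ samples. ∎

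### 5.3 Many populations

For Theorem 1.7 we need to hide each bit much more thoroughly. Lower bounds for support size use pairs of priors with matching moments [WY19]. We use a variant in which the hidden bit is the parity of an integer.

**Lemma 5.3.** *Let $J\ge1$ and $v=\int t^2\phi(t)\,dt$. For $\sigma\in\{0,1\}$, put $\mu_\sigma(j)=2\phi(j/J)/J$ on the integers $j\equiv\sigma\pmod2$.*

1. *Each $\mu_\sigma$ is a probability distribution, with $\mathbb E j^2=vJ^2$ and $\mathbb Ej^4=O(J^4)$.*
2. *For $y\ge1$, the mixtures of $\mathsf{Poi}(j^2/(2y))$ over $j\sim\mu_0$ and over $j\sim\mu_1$ are at TV distance at most $3e^{-y}$.*

The calculation is in Appendix A.

*Proof of Theorem 1.7.* Put $n=bk$. When $c$ is small, the hypotheses force $b$ to be large and $\varepsilon\ge n^{-1/4}$.

For the upper bound, let $\kappa=\frac{\ln b}{2k}$. Every nonempty invariant set $S$ has $|G^S|\ge b!>e^{\kappa n}$. So $\mathsf{rig}_\kappa(G)=0$, and Theorem 1.5(1) applies.

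For the lower bound, choose a matrix $\sigma\in\{0,1\}^{b\times k}$ with independent rows. The rows are uniform in $\mathcal C_k$ in the *yes* case, and uniform in $\{0,1\}^k$ in the *no* case. Draw $j_i\sim\mu_{\sigma_i}$ independently for all $n$ entries, and put
$$\Sigma(j)=\sum_ij_i^2,\qquad p(j)_i=j_i^2/\Sigma(j),\qquad\Sigma_0=nvJ^2.$$
Call $j$ *typical* if $|\Sigma(j)/\Sigma_0-1|\le n^{-1/3}$. By Lemma 5.3(1) and Chebyshev's inequality, $j$ is typical in both cases with probability $1-o(1)$ as $b\to\infty$.

Let $\mathcal P$ consist of all $p(j')$ such that $j'$ is typical and, after some permutation of the columns, every row of $j'\bmod2$ lies in $\mathcal C_k$. This property is invariant under $S_b\times S_k$. It contains the yes instance with probability $1-o(1)$.

*The no instance is far from $\mathcal P$.* Fix a permutation of the columns. Each row of $\sigma$ is independently at distance more than $k/20$ from the permuted code, with probability at least $1-2^{-1/5}>1/8$. So at least $b/10$ rows are this far, except with probability $e^{-\Omega(b)}$. There are $k!=e^{o(b)}$ permutations. Hence, with probability $1-o(1)$, the parity of $j$ differs in at least $n/200$ entries from that of every $j'$ in the definition of $\mathcal P$.

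Let $\zeta=1/(4800\,\phi(0))$ and $J=\zeta/(1200v\varepsilon)$. Since $\varepsilon\le c$, we may assume $J\ge\max\{1,1/\zeta\}$. Then
$$\mathbb P[|j_i|<\zeta J]\le(2\zeta J+1)\cdot2\phi(0)/J\le1/800.$$
So with probability $1-o(1)$, at most $n/400$ entries have $|j_i|<\zeta J$. When $j_i$ and $j_i'$ have different parities, $|j_i^2-j_i'^2|\ge|j_i|$. Consequently
$$\|p(j)-p(j')\|_1\ge\frac{(n/400)\,\zeta J}{\Sigma_0}-2n^{-1/3}=3\varepsilon-2n^{-1/3}>2\varepsilon .$$

*The two cases are indistinguishable.* Put $y=30\ln b/k$, and consider independent counts $N_i\sim\mathsf{Poi}(j_i^2/(2y))$. By Lemma 5.3(2), we may apply Lemma 5.1(3) to each row with $\beta=3b^{-30/k}$. Since $k\le\ln b$, the laws of the counts in the two cases are at TV distance at most
$$b\cdot2^k3^{k/10}b^{-3}\le1/b.$$
Given $j$, these are the counts of $\mathsf{Poi}(\Sigma(j)/(2y))$ samples from $p(j)$. With probability $1-o(1)$ they supply at least $\Sigma_0/(4y)$ samples. So every tester for $\mathcal P$ needs more than
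$$\frac{\Sigma_0}{4y}=\Omega\!\left(\frac{bk^2}{\varepsilon^2\ln b}\right)$$
samples. Since $m^{\mathsf{TEST}}_G(3\varepsilon)\le m^{\mathsf{LEARN}}_G(\varepsilon)$, both bounds hold for both problems after decreasing $c$. ∎

## 6 Sublinear Testing of Distributions and Functions

*Proof of Corollary 1.6.* Assume (a) and fix $\varepsilon$. For every sufficiently large constant $\kappa$, Theorem 1.5(1) gives
$$\limsup_{n\to\infty}\ m^{\mathsf{LEARN}}_{G_n}(\varepsilon)/n=O\bigl(1/(\varepsilon^2\kappa)\bigr).$$
Letting $\kappa\to\infty$ gives (b), and (b) implies (c). If (a) fails for some $\kappa\ge1$, then Theorem 1.5(2) shows that (c) fails at $\varepsilon=e^{-C\kappa}$. ∎

*Proof of Theorem 1.8.* Write $G=G_n$.

**(a) implies (d).** The labeled examples are samples from a distribution on $[n]\times[q]$, where $G$ acts on the first coordinate. A $\kappa$-rigid subset of $[n]\times[q]$ projects to a $q\kappa$-rigid subset of $[n]$, so it has size $o(n)$. As in the previous proof, we can therefore learn this distribution up to $G$ with $o(n)$ samples. The quantity $\min_{h\in\mathcal H}\mathbb P_{(x,y)}[h(x)\ne y]$ is $G$-invariant and 1-Lipschitz in TV distance, so we can estimate it within $\varepsilon/3$.

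**(d) implies (e).** Uniform samples can be simulated by queries.

**(e) implies (a).** Suppose that, for constants $\kappa,\alpha>0$ and infinitely many $n$, there is a $\kappa$-rigid set $S$ of size $t\ge\alpha n$. Let $q=2^a$, and view a function $S\to[q]$ as $a$ binary strings of length $t$. Let $\mathcal H$ consist of the functions whose restriction to $S$ is a $G$-image of an element of $(\mathcal C_t)^a$. This class is $G$-invariant.

A uniform function is within $t/20$ positions of $\mathcal H$ with probability at most
$$e^{\kappa t}q^{t/2}\cdot2^tq^{t/20}\cdot q^{-t},$$
which is at most $2^{-t}$ when the constant $q$ is large enough. By Lemma 5.1(1), at most $t/10$ adaptive queries cannot distinguish a uniform function from one that is a uniform element of $(\mathcal C_t)^a$ on $S$ and uniform elsewhere. So testing $\mathcal H$ with $\varepsilon=\alpha/20$ requires $\Omega(n)$ queries. ∎

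## Appendix A: Hiding a Parity in a Poisson Count

*Proof of Lemma 5.3.* Put $w(z)=\phi(z/J)/J$, and write $\hat F(u)=\int F(x)e^{-iux}\,dx$.

(1) For $a\in\{0,2,4\}$, the function $F(x)=x^aw(x)$ is continuous, decays like $O(x^{-2})$, and has Fourier transform supported in $[-1,1]$. Poisson summation gives
$$2\sum_{j\equiv\sigma}F(j)=\sum_{\ell\in\mathbb Z}(-1)^{\sigma\ell}\hat F(\pi\ell)=\hat F(0)=J^a\int t^a\phi(t)\,dt.$$

(2) For each integer $N\ge0$, define the entire functions
$$\rho_N(z)=e^{-z^2/(2y)}\frac{(z^2/(2y))^N}{N!},\qquad F_N=w\,\rho_N.$$
Each $F_N$ has Gaussian decay in every horizontal strip. By Poisson summation, the TV distance in question is
$$\sum_{N\ge0}\Bigl|\sum_{j\in\mathbb Z}(-1)^jF_N(j)\Bigr|=\sum_{N\ge0}\Bigl|\sum_{\ell\text{ odd}}\hat F_N(\pi\ell)\Bigr|.$$

Shifting the line of integration by $\pm iy$, according to the sign of $\ell$, gives
$$|\hat F_N(\pi\ell)|\le e^{-\pi|\ell|y}\int|F_N(x\pm iy)|\,dx.$$
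For $z=x\pm iy$ we have
$$\sum_N|\rho_N(z)|=\exp\!\left(\frac{|z|^2-\mathrm{Re}\,z^2}{2y}\right)=e^y.$$
Taylor expansion in $y$, together with (5), gives $\int|w(x\pm iy)|\,dx\le e^{y/J}\le e^y$. The TV distance is therefore at most
$$e^{2y}\sum_{\ell\text{ odd}}e^{-\pi|\ell|y}\le3e^{-(\pi-2)y}\le3e^{-y}.\qquad∎$$
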